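# Two strict inequalities for percolation with columnar disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keep each vertical column of $\mathbb Z^{d+1}$ independently with probability $\rho$, and let $p_c(\rho)$ be the bond percolation threshold of what remains. Hilário, Sá and Sanchis proved for $d=2$ that $p_c(\rho)\le 1/2-\delta$ uniformly over supercritical $\rho$. We prove this in every dimension and for the incipient infinite cluster, answering their question. We also prove that $p_c(\rho)>p_c(\mathbb Z^{d+1})$ for every $\rho<1$. The second result rests on a new quasi-polynomial bound on the correlation length of ordinary percolation.

## 1. Results

Let $\nu_\rho$ denote Bernoulli site percolation, and let $\rho_c$ be its threshold on $\mathbb Z^d$, $d\ge2$. Keep the column $\{x\}\times\mathbb Z$ when $x$ is occupied, and perform bond percolation with parameter $p$ on the remaining graph [GHS]. Write $\mathbb P^\rho_p$ for the annealed law and $p_c(\rho)$ for its threshold. For a graph $H$, write $p_c(H)$ for its bond threshold. It is elementary that $p_c(\mathbb Z^{d+1})\le p_c(\rho)\le 1/2$ for $\rho>\rho_c$.

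### Previous results

Hilário, Sá and Sanchis [HSS] proved that $\sup_{\rho>\rho_c}p_c(\rho)<1/2$ when $d=2$, using lowest crossings and brochette percolation [DHKS]. They left open the incipient infinite cluster, higher dimensions, and strict monotonicity of $p_c(\rho)$. Brochette percolation has since been extended to slabs [CSS] and to sparser planar reinforcements [BSSS]. I know of no improvement of the theorem of [HSS], and of no proof that every positive density of removed columns raises the threshold of $\mathbb Z^3$.

### New results

**Theorem 1.** For $a<\infty$ and $\rho_0<1$ there is $\delta>0$ with the following property. Let $G$ be a graph whose balls of radius $r\ge1$ have at most $ar^a$ vertices. Let $x_0$ be a vertex and let $\rho\le\rho_0$. Let $\mu$ be a law on site configurations such that
$$\mu(E)\le e^{o(r)}\nu_\rho(E)\tag{1}$$
uniformly over events $E$ determined by the ball of radius $r$ about $x_0$. Then $\mu$-almost surely, if the cluster $\mathcal K$ of $x_0$ is infinite, $p_c(\mathcal K\times\mathbb Z)\le 1/2-\delta$.

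An *incipient infinite cluster* (IIC) measure on $\mathbb Z^d$ is a weak limit point of $\nu_\rho(\cdot\mid 0\leftrightarrow\infty)$ as $\rho\downarrow\rho_c$. For $d=2$ this is Kesten's measure [K]. If $E$ is determined by the ball of radius $r$, then considering the last exit of an infinite path from that ball gives
$$\nu_\rho(E,\ 0\leftrightarrow\infty)\le\nu_\rho(E)\,(2r+3)^d\,\nu_\rho(0\leftrightarrow\infty).$$
So (1) holds with $\rho=\rho_c$, and **$p_c(\mathrm{IIC}\times\mathbb Z)\le1/2-\delta_d$ almost surely, in every dimension $d\ge2$.** This answers the closing question of [HSS].

**Theorem 2.** For every $d\ge2$ and every $\rho<1$, we have $p_c(\rho)>p_c(\mathbb Z^{d+1})$.

Since $p_c(\rho)$ is non-increasing, the two theorems give
$$\boxed{\;p_c(\mathbb Z^{d+1})<p_c(\rho)\le\tfrac12-\delta_d\quad\text{for all }d\ge2\text{ and }\rho_c<\rho<1.\;}$$

Theorem 2 needs near-critical information in dimension $D=d+1\ge3$. Put $\Lambda_n=[-n,n]^D\cap\mathbb Z^D$, $\Lambda_n(x)=x+\Lambda_n$ and $\theta_n(p)=P_p(0\leftrightarrow\partial\Lambda_n)$. From now on, $p_c$ without an argument means $p_c(\mathbb Z^D)$.

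**Theorem 3.** For $D\ge3$ there is $C$ such that, for all small $\delta>0$ and all $n$,
$$\theta_n(p_c-\delta)\le16\,e^{-n/N},\qquad N=\exp\big(C\log^2(1/\delta)\big).$$

The best previous bound that I know for $3\le D\le 10$ is $N=\exp(C\delta^{-2})$, due to Duminil-Copin, Kozma and Tassion [DKT].

Theorem 2 is strict monotonicity at the endpoint $\rho=1$. I do not prove strict monotonicity between two densities in $(\rho_c,1)$.

Theorem 2 is special to one-dimensional columns. If planes are removed from $\mathbb Z^4$, as in another question of [HSS], the infinite base cluster contains arbitrarily large squares. By [GM] the threshold is then exactly $p_c(\mathbb Z^4)$, which is below $p_c(\mathbb Z^3)$.

### Results used

Besides textbook facts [G], we use the following.

**(A)** [DHKS, Propositions 2 and 3]. Let $P^{\mathcal B}_{q,p}$ be bond percolation on $\mathbb Z^2$ with parameter $q$ on vertical edges over $\mathcal B\subset\mathbb Z$, and $p$ elsewhere. Let $\mathcal A_n$ be the event that an open circuit in $[-2n+1,2n-1]^2\setminus[-n,n]^2$ surrounds the origin. For fixed $q\in(1/2,1)$ and $C$, we have $P^{\mathcal B}_{q,1/2}(\mathcal A_n)\to1$, uniformly over sets $\mathcal B$ meeting every interval of length $C\log n$.

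**(B)** The Kozma–Nitzan inequality. For independent bond percolation on a finite graph with arbitrary parameters in $[0,1]$, a vertex $o$, and nonempty vertex sets $A,T$,
$$P(o\leftrightarrow A,\ o\not\leftrightarrow T)\le\max_{x\in A}P(x\not\leftrightarrow T).$$
It was conjectured in [KN] and proved in 2026. See [BR, Theorem 1 and the display after it], with $T$ contracted to a point, or [Go]; the history is in [BR]. By [KN], it implies that $\mathbb Z^D$ has no infinite cluster at $p_c$. Theorem 1 does not use (B).

**(C)** [DT]. For finite $S\ni0$, let $\varphi_p(S)=p\sum P_p(0\leftrightarrow x\text{ in }S)$, summed over edges $xy$ with $x\in S$, $y\notin S$. Then
$$\theta_N'(p)\ge4\,(1-\theta_N(p))\min_{0\in S\subset\Lambda_N}\varphi_p(S).$$
If $S\subset\Lambda_{L-1}$, then $\theta_{kL}(p)\le\varphi_p(S)^{k-1}$. Also $\varphi_{p_c}(S)\ge1$, so $\theta_r(p_c)\ge cr^{1-D}$.

**(D)** Plünnecke's inequality [TV, §6.5]. If $X,Y\subset\mathbb Z^D$ are finite and nonempty and $|X+Y|\le K|X|$, then the $k$-fold sumset satisfies $|kY|\le K^k|X|$.

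## 2. Proof of Theorem 1

### 2.1 Two lemmas

The first lemma comes from the classical computation of the boundary magnetization of layered Ising models [MW, P].

**Lemma 4.** On $\{0,1,\dots\}\times\mathbb Z$, open edges independently. Vertical edges of column $i$ have probability $1-h_i$, and edges between columns $i$ and $i+1$ have probability $J_i$, where $h_i,J_i\in(0,1)$. If $\sum_j\prod_{i<j}(2h_i/J_i)^2<\infty$, there is percolation.

*Proof.* Fix $n$. Define $K_i,L_i$ by $1-e^{-2K_i}=J_i$ and $\tanh L_i=h_i$, and put $K_{-1}=0$. Let $X_i,Z_i$ ($0\le i\le n$) be the real Pauli matrices on $(\mathbb R^2)^{\otimes(n+1)}$. Set
$$A=\exp\Big(\tfrac12\sum_{i<n}K_iZ_iZ_{i+1}\Big),\qquad B=\exp\Big(\tfrac12\sum_{i<n}L_iX_i\Big),\qquad V=AB^2A.$$
Up to a scalar, $V$ is the row transfer matrix of the Ising model on $\{0,\dots,n\}\times\mathbb Z$ whose random-cluster parameters are the given probabilities, with the spin constant along column $n$.

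Apply Perron–Frobenius in the two sectors $Z_n=\pm1$. The top eigenspace of $V$ is two-dimensional, and $Z_0$ compresses on it to $\operatorname{diag}(m,-m)$. Here $m\ge0$ is the limiting magnetization at $(0,0)$ in tall rectangles with column $n$ set to plus. The Edwards–Sokal coupling and domination by product measure give
$$m\le P\big((0,0)\leftrightarrow\text{column }n\big).$$

The matrices $a_i=X_0\cdots X_{i-1}Z_i$ are symmetric, square to $1$, and anticommute. The matrices $b_i=X_ia_i$ are antisymmetric. Conjugation by $A$ fixes $a_0$, conjugation by $B$ fixes $a_n$, and for $i<n$,
$$Aa_{i+1}A^{-1}=\cosh K_i\,a_{i+1}-\sinh K_i\,b_i,$$
$$Ba_iB^{-1}=\cosh L_i\,a_i+\sinh L_i\,b_i,\qquad Bb_iB^{-1}=\cosh L_i\,b_i+\sinh L_i\,a_i.$$
Define
$$\Psi=\sum_{j=0}^n c_ja_j,\qquad c_j=\frac1{\cosh K_{j-1}}\prod_{i<j}\frac{\tanh L_i}{\tanh K_i}\le\prod_{i<j}\frac{2h_i}{J_i}.$$
Every $b_i$ cancels in $(BA)\Psi(BA)^{-1}$, so this matrix is symmetric. Hence $\Psi$ commutes with $V=(BA)^{\mathsf T}BA$.

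Moreover $\Psi^2=s:=\sum c_j^2$ and $\Psi Z_0+Z_0\Psi=2$. A unit eigenvector $\Omega$ of $\Psi$ in the top eigenspace of $V$ therefore satisfies $|\langle\Omega,Z_0\Omega\rangle|=s^{-1/2}$. Thus $m\ge s^{-1/2}$, which is bounded below uniformly in $n$. ∎

The next lemma adapts the thinning idea of [LSS].

**Lemma 5.** Consider countably many increasing events, each depending on finitely many independent edges and sharing edges with at most $\Delta$ others. Each is either *weak*, with probability at least $J$, or *strong*, with probability at least $1-g^{\Delta+1}$, where $g\le1/2$. Their indicators dominate independent Bernoulli variables with means $2^{-\Delta-1}J$ and $1-2g$ respectively.

*Proof.* It suffices to treat finite families. Independently reset each weak indicator to zero with probability $1/2$, and each strong one with probability $g$. Reveal the resulting values one at a time, weak ones first.

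At the turn of an event $E$, condition on the earlier values and on all edges on which $E$ does not depend. The remaining edges have density proportional to $\mathbf 1_U\,w$ with respect to product measure. Here $U$ is an increasing event, coming from the revealed ones, and $w\le1$ comes from the revealed zeros.

If $E$ is weak, then $w\ge2^{-\Delta}$, so by Harris's inequality $E$ has conditional probability at least $2^{-\Delta}J$. If $E$ is strong, then $w\ge g^\Delta$, so $E^c$ has conditional probability at most $g$. Accounting for the reset gives the claim. ∎

### 2.2 Every geodesic ray branches often

An infinite $\mathcal K$ contains a ray $x_0,x_1,\dots$ that is geodesic in $\mathcal K$. Call $s\ge1$ *branching* if $x_s$ has an occupied neighbour off the ray. Let $n$ be large and let $k=\lceil C_2\log n\rceil$. For $i\ge1$, call the interval
$$I_i=\{2n(i-1)+1,\dots,2n(i+1)-1\}$$
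*bad* if it contains $k$ consecutive non-branching indices, and *good* otherwise.

**Claim.** For suitable $C_2=C_2(a,\rho_0)$, $\mu$-almost surely, for all large $j$ and every geodesic ray from $x_0$, at least half of $I_1,\dots,I_j$ are good.

Suppose that more than half are bad. Choose $\lceil j/4\rceil$ bad intervals whose indices have the same parity; they are disjoint. In each, choose non-branching indices $s+1,\dots,s+k$ and record the pair $(x_s,x_{s+1})$.

At most $n^{C_1j}$ lists of pairs can arise, where $C_1=C_1(a)$. Indeed, it suffices to specify $x_{2n},\dots,x_{2nj}$, the chosen intervals, and two vertices within distance $2n$ of $x_{2ni}$ for each chosen $I_i$.

Test a fixed list as follows, taking the pairs in order. Mark both vertices of the pair as seen, and start at the second. Look at all unseen neighbours of the current vertex and mark them as seen. If exactly one is occupied, move to it; otherwise the test fails. Make $k$ moves for each pair.

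The list recorded from the ray passes, because $x_{t+1}$ is not adjacent to any $x_{t'}$ with $t'<t$. Under $\nu_\rho$, a move with $u$ unseen neighbours succeeds with conditional probability
$$u\rho(1-\rho)^{u-1}\le\gamma:=\max(\rho_0,1/2).$$
So some list passes with probability at most $n^{C_1j}\gamma^{kj/4}\le e^{-j}$, if $C_2$ is large. For fixed $n$, this event is determined within distance $O(j)$ of $x_0$. The claim follows from (1) and Borel–Cantelli.

### 2.3 Percolation along the ray

Fix a ray satisfying the claim. Let $\mathcal B$ be a maximal set of branching indices at mutual distance at least $3$. It meets every subinterval of length $k+4$ of a good interval. For $s\in\mathcal B$, choose an occupied neighbour $y_s$ of $x_s$ off the ray. These neighbours are distinct because the ray is geodesic.

As in [HSS], split each edge from $(x_s,t)$ to $(y_s,t)$ into two independent parallel edges of probability $1-\sqrt{1-p}$. Each vertical edge over $x_s$ then has its own three-edge detour. The edge or its detour is open with probability
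$$p+(1-p)\,p\,\big(1-\sqrt{1-p}\big)^2\ge0.51\qquad(0.499\le p\le 1/2).$$
It therefore suffices to show that $P^{\mathcal B}_{0.51,\,1/2-\delta}$ percolates in the right half-plane.

Call $(i,t)$, with $i\ge1$ and $t\in\mathbb Z$, open if the translate of $\mathcal A_n$ centred at $(2ni,2nt)$ occurs. Circuits at neighbouring sites intersect, since their interiors overlap and neither contains the other. To each bond of this coarse lattice associate the event that both endpoints are open. These events share edges with at most $\Delta$ others, for an absolute constant $\Delta$. Declare vertical bonds over good $I_i$ strong, and all other bonds weak.

At $\delta=0$, RSW and Harris's inequality give every bond probability at least $2J$, for an absolute constant $J>0$. Put $J'=2^{-\Delta-1}J$ and $2g=(J'/4)^2$. By (A), we can fix $n$ so that, at $\delta=0$, strong bonds have probability greater than $1-g^{\Delta+1}$. Only finitely many local patterns of $\mathcal B$ occur. Hence the hypotheses of Lemma 5 persist for some $\delta=\delta(a,\rho_0)\in(0,0.001)$.

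The coarse model thus dominates the model of Lemma 4 with $J_i=J'$, with $h_i=(J'/4)^2$ for good $I_i$, and with $h_i=1-J'$ otherwise. By the claim, the product of the first $j$ factors $2h_i/J_i$ is at most $2^{-j}$ for large $j$. Lemma 4 proves Theorem 1. ∎

## 3. Proof of Theorem 3

As in [DKT], we select a scale at which $\theta_r$ varies slowly. We then renormalize as in [GM, KN]. The new ingredient is the choice of seeds. They are independent copies of dense clusters, and inserting them costs only a small increase of $p$.

**Lemma 6.** Let $\omega$ be $p$-percolation on a box or on $\mathbb Z^D$, possibly with extra deterministic connections. Let $K_1,K_2$ be the sets of vertices connected to two given sets. Let $Q$ be a box in the graph, and let $\omega'$ be an independent $p$-percolation. Adding an independent $\eta$-percolation in $Q$ raises the probability that the two sets are connected by at least
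$$\eta^2\,P\big(K_1\cap K_2=\emptyset,\ \omega'\text{ joins }K_1\text{ to }K_2\text{ in }Q\big).$$

*Proof.* Condition on disjoint $K_1,K_2$. If $\omega'$ joins them in $Q$, there is a lattice path in $Q$ from $K_1$ to $K_2$ whose interior vertices avoid $K_1\cup K_2$ and whose edges, except perhaps the first and last, are open. This last event depends only on edges not touching $K_1\cup K_2$. It therefore has the same conditional probability for $\omega$ as for $\omega'$. When it occurs for $\omega$, adding at most two edges connects the sets. ∎

Let $\lambda=1/\delta$ be a large integer, and let $N=\lceil\exp(C_0\log^2\lambda)\rceil$. We shall prove that
$$\theta_N(p_c-3\delta)<\delta.\tag{2}$$

This implies the theorem. By (2), $\theta_N'\le1/2$ somewhere in $[p_c-5\delta,p_c-3\delta]$. So (C) gives $S\subset\Lambda_N$ with $\varphi_{p_c-5\delta}(S)\le1/4$, and then $\theta_n(p_c-5\delta)\le16\cdot4^{-n/(N+1)}$. Monotonicity and a change of constants finish the proof.

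Fix $\alpha>0$ with $1-5\alpha>p_c^{\rm site}(\mathbb Z^2)$, and put
$$\varepsilon=\frac{\alpha^2}{80D^3},\qquad\varepsilon_1=\tfrac13\,\varepsilon^{D2^D}.$$
We take $C_0$ large in terms of these, and then $\lambda$ large. Constants $c$ depend only on $D$. Let $\mathcal G$ be the group of lattice symmetries fixing $0$.

Suppose that (2) fails, and put $p=p_c-2\delta$. We will show that there is percolation at $p+\delta<p_c$, a contradiction.

### Step 1. Choice of scales

Let $H=\lambda^{14D+25}$. The function $r\mapsto\theta_r(p)$ lies in $[\delta,1]$ for $r\le N$, and the number of powers of $H$ below $N$ is at least $cC_0\log\lambda$. For large $C_0$, there is therefore $r$ with
$$Hr\le N,\qquad\theta_{Hr}(p)\ge(1-\varepsilon_1)\,\theta_r(p).\tag{3}$$
Define
$$m=\lambda^{15}r,\qquad M=2\lambda m,\qquad V=(\lambda^2r)^D,$$
$$\sigma=\lambda^{-14D-7},\qquad w=\lambda M/\sigma,\qquad R=4Dw,\qquad\ell=D^2R.$$
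Then $R+2M\le Hr$. Also $2|\Lambda_M|\le2^\lambda$, because $\log N=O(\log^2\lambda)$.

### Step 2. Dense clusters exist

We show that
$$P_p(\Lambda_M\text{ contains an open connected subgraph with at least }V\text{ vertices})\ge\tfrac12.\tag{4}$$

For $0\le j\le\lambda$, let $\mathcal C_j$ be the cluster of $0$ in $\Lambda_{2jm}$ at parameter $p_c-3\delta+j\delta^2$, and let $\chi_j=E|\mathcal C_j|$. Let $\mathcal C'$ be an independent cluster of $0$ in $\Lambda_m$, at the same parameter. Apply Lemma 6 in $\Lambda_{2(j+1)m}$ to $\{0\}$ and $\{y\}$, with $\eta=\delta^2$, and sum over $y$. This gives
$$\chi_{j+1}\ge\delta^4\,E|\mathcal C_j-\mathcal C'|\ge c\,\delta^4\,E|\mathcal C_j+Y|,\qquad Y=\bigcup_{g\in\mathcal G}g\mathcal C'.$$

With probability at least $\delta$, the cluster $\mathcal C'$ reaches $\partial\Lambda_m$. In that case, concatenating a path with a reflected copy shows that $Y+Y$ contains a lattice path $\gamma_i$ from $0$ to $2me_i$, for each $i$.

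Parametrize these paths continuously by $[0,1]$. The map $(t_i)\mapsto\sum_i\gamma_i(t_i)$ induces a map of tori
$$\mathbb R^D/\mathbb Z^D\to\mathbb R^D/2m\mathbb Z^D.$$
It is homotopic to $t\mapsto2mt$, hence surjective. (A related topological argument appears in [BD].) Each image point is within sup-distance $D$ of the $2D$-fold sumset of $Y$. That sumset therefore has at least $(m/D)^D$ points.

By (D), on this event,
$$|\mathcal C_j+Y|\ge c\lambda^6|\mathcal C_j|\quad\text{whenever}\quad|\mathcal C_j|\le(\delta^{12}m)^D=\lambda^DV.$$
Consequently
$$\chi_{j+1}\ge c\lambda\,E\big[|\mathcal C_j|;\ |\mathcal C_j|\le\lambda^DV\big].$$

Let $u$ be the $P_p$-probability that $\Lambda_M$ contains an open connected subgraph with more than $\lambda^DV$ vertices. If $u\le2^{-\lambda}$, the last expectation is at least $\chi_j-\frac12\ge\chi_j/2$. Then $\chi_{j+1}\ge2\chi_j$ for all $j<\lambda$, so $\chi_\lambda\ge2^\lambda>|\Lambda_M|$. This is impossible, so $u>2^{-\lambda}$.

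We finish with a splitting argument as in [H]. Such a subgraph contains $\lambda$ disjoint connected subgraphs with at least $V$ vertices each. To find them, repeatedly remove from a rooted spanning tree a minimal descendant subtree of size at least $V$; it has size at most $2DV$. By the BK inequality, the probability in (4) is at least $u^{1/\lambda}\ge1/2$.

### Step 3. Seeds

A *facet* is an image under $\mathcal G$ of $\{R\}\times[0,R]^{D-1}$. The $D2^D$ facets cover $\partial\Lambda_R$. Say that a set $S$ *points from $x$ to a facet $F$* if $x\in S$ and
$$P_p\big(S\leftrightarrow x+F\text{ in }\Lambda_R(x)\big)\ge1-\varepsilon.$$

*If $x\in S\subset\Lambda_{2M}(x)$ and $|S|\ge V$, then $S$ points from $x$ to some facet.*

To see this, choose $\lambda^2$ points of $S$ at mutual sup-distance greater than $2r$. Let $X_1$ count those connected to distance $r$. Let $X_2$ count those connected to distance $r$ but not to distance $Hr$. If $S\not\leftrightarrow\partial\Lambda_R(x)$, then $X_1=X_2$. The variable $X_1$ is binomial with mean $b\ge\lambda$, and $EX_2\le\varepsilon_1b$ by (3). Hence
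$$P(X_1=X_2)\le P(X_1\le b/2)+P(X_2\ge b/2)\le4\delta+2\varepsilon_1\le\varepsilon^{D2^D}.$$
Harris's inequality now supplies the facet.

Define the *seeded model* as follows. Start with $p$-percolation. Give each $z\in M\mathbb Z^D$ exactly $\lambda$ *slots*. Independently, each slot is filled with probability $\delta^6$ by the *seed*
$$z+U+gS\ \subset\ \Lambda_{3M}(z).$$
Here $S$ is a largest cluster of a new $p$-percolation in $\Lambda_M$, $U$ is uniform in $\Lambda_{2M}$, and $g$ is uniform in $\mathcal G$, all independent. All vertices of a seed are declared connected.

For $x\in\Lambda_M(z)$ and any facet $F$,
$$P(\text{a given slot at }z\text{ holds a seed pointing from }x\text{ to }F)\ge\frac{\delta^6\,V}{2\,|\mathcal G|\,|\Lambda_{2M}|}\ge\sigma.\tag{5}$$
Indeed, $|S|\ge V$ with probability at least $1/2$ by (4). Each $s\in S$ then gives a different suitable pair $(g,U)$: choose $g$ taking a facet for $s$ to $F$, and put $U=x-z-gs$.

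*If the seeded model percolates, then so does $P_{p+\delta}$.*

Fix the event that a given vertex is connected to $\Lambda_n^c$. It involves finitely many slots. Replace them one at a time, substituting for a slot at $z$ an independent $\delta^3$-percolation in $\Lambda_{3M}(z)$. At each replacement, condition on all the other seeds and added edges.

A seed creates the connection only if it meets both $K_1$ and $K_2$. In that case the independent percolation defining it joins $K_1$ to $K_2$ in $\Lambda_{3M}(z)$. Since $\delta^6=(\delta^3)^2$, Lemma 6 shows that the replacement does not decrease the connection probability. Each edge gains at most $7^D\lambda\delta^3\le\delta$ in total. Letting $n\to\infty$ proves the assertion.

### Step 4. Moving a connection

The *variables of a region* are the edges inside it and the slots whose boxes $\Lambda_{3M}(z)$ lie inside it. Connections in a region use only its variables. Let $B(y,t)$ be the closed Euclidean ball.

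Consider a finite region containing $B(y,3\ell)$ and a vertex $o\notin B(y,3\ell)$. Any variables other than those of $B(y,3\ell)$ may be fixed arbitrarily, and any edges may be forced open. We claim that, for connections in this region,
$$P\big(o\leftrightarrow B(y,2\ell),\ o\not\leftrightarrow B(y,\ell)\big)\le8D^3\varepsilon.\tag{6}$$

Fix $t\in[\ell,2\ell]$, and consider the shell $t<|x-y|\le t+w$. For $x$ in the shell, put $v=y-x$. Choose a facet $F(x)$ whose coordinate signs agree with those of $v$ and which is normal to a largest coordinate of $v$. For $u\in F(x)$,
$$|v-u|^2\le|v|^2-\frac{2R|v|}{\sqrt D}+DR^2\le|v|^2-\frac{R|v|}{\sqrt D}.$$
So $|v-u|\le|v|-2w$, and $x+F(x)\subset B(y,t-w)$. Also $\Lambda_R(x)\subset B(y,3\ell)$.

Call a seed *useful* if it points from some $x$ in the shell to $F(x)$, and let $A$ be the set of all such $x$. Condition on all seeds and represent them by edges of probability one. Then (B) gives
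$$P\big(o\leftrightarrow A,\ o\not\leftrightarrow B(y,t-w)\big)\le\varepsilon.\tag{7}$$

Next, condition instead on the configuration obtained by emptying all slots that hold useful seeds. If $o\leftrightarrow B(y,t)$ and $o\not\leftrightarrow A$, this reduced configuration contains a path from $o$ to $B(y,t)$. Its jumps have sup-length at most $2M$. So it visits at least $cw/M$ shell points $x_i$ that lie within sup-distance $M$ of distinct grid points $z_i\in M\mathbb Z^D$.

Except with probability $\lambda^{O(1)}\delta^{6\lambda}$, every grid point in the ball has a slot that is empty in the reduced configuration. By (5), such a slot at $z_i$ actually holds a seed pointing from $x_i$ to $F(x_i)$ with conditional probability at least $\sigma$. These events are conditionally independent, and each implies $o\leftrightarrow A$. Since $\sigma w/M=\lambda$,
$$P\big(o\leftrightarrow B(y,t),\ o\not\leftrightarrow A\big)\le\lambda^{O(1)}\delta^{6\lambda}+e^{-c\lambda}\le\varepsilon.\tag{8}$$
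Summing (7) and (8) over the $4D^3$ values $t=2\ell,\,2\ell-w,\dots,\ell+w$ proves (6).

### Step 5. Renormalization

For $v\in\mathbb Z^2\times\{0\}^{D-2}$, let $Q_v=10\ell v+[-5\ell,5\ell)^D$ and $B_v=B(10\ell v,\ell)$. Condition on the positive-probability event that all edges of $Q_0$ are open, and let $o$ be a corner of $Q_0$.

Examine $v=0$ first. Afterwards, as long as possible, examine an unexamined neighbour $v$ of a good site. Let $E$ be the union of the previously examined cubes, and reveal the variables of $E\cup Q_v$. Call $v$ *good* if both of the following hold:

1. $o\leftrightarrow B_v$ in $E\cup Q_v$.
2. For each unexamined neighbour $v'$, the conditional probability that $o\leftrightarrow B_{v'}$ in $E\cup Q_v\cup Q_{v'}$ is at least $1-\alpha$.

Given the past, condition 1 fails with probability at most $\alpha$. This is trivial for $v=0$. Otherwise it follows from condition 2 at a good neighbour, since no variable meeting $Q_v$ has been revealed in the meantime.

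For an unexamined neighbour $v'$, apply (6) at ten points spaced by $\ell$ along the segment from $10\ell v$ to $10\ell v'$. Given the past,
$$P\big(o\leftrightarrow B_v,\ o\not\leftrightarrow B_{v'}\ \text{ in }E\cup Q_v\cup Q_{v'}\big)\le80D^3\varepsilon=\alpha^2.$$
By Markov's inequality, the probability that condition 1 holds and condition 2 fails is at most $4\alpha$.

So each examined site is good with conditional probability at least $1-5\alpha>p_c^{\rm site}(\mathbb Z^2)$. The exploration therefore dominates that of a supercritical site cluster [G, Lemma 7.24]. With positive probability $o$ is connected to infinitely many $B_v$.

The seeded model percolates, and by Step 3 so does $P_{p_c-\delta}$. This contradiction proves (2) and Theorem 3. ∎

## 4. Proof of Theorem 2

Throughout this section $D=d+1$.

### 4.1 A finite-size criterion

The following is a version of the multiscale argument of Campanino and Klein [CK].

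**Lemma 7.** There are $K,n_0$, depending only on $d$, such that the following holds. If $p\le1/2$ and $\mathbb P^\rho_p(0\leftrightarrow\partial\Lambda_n)\le n^{-K}$ for some $n\ge n_0$, then $\mathbb P^\rho_p(0\leftrightarrow\infty)=0$.

*Proof.* Put $L_0=T_0=n$, $L_{k+1}=L_k^{4d}$ and $T_{k+1}=\lceil\exp(L_{k+1}^{1/2})\rceil$. Let
$$W_k=[-L_k,L_k]^d\times[-T_k,T_k],\qquad\epsilon_k=|W_k|^{-1}L_{k+1}^{-d-1}.$$
Call $x\in\mathbb Z^d$ *$k$-good* if the quenched probability that $(x,0)$ is connected to $(x,0)+\partial W_k$ is at most $\epsilon_k$. This depends only on columns within sup-distance $L_k$ of $x$.

Suppose that $[-L_{k+1},L_{k+1}]^d$ does not contain $8d$ sites that are $k$-bad and at mutual distance greater than $2L_k$. Its bad sites are then covered by $8d$ boxes of radius $2L_k$. We show that $0$ is $(k+1)$-good.

*The sides.* Some annulus about $0$ of width $cL_{k+1}$ contains no bad site. A path crossing it contains $cL_{k+1}/L_k$ successive edge-disjoint connections, each from a vertex $v$ in a good column to $v+\partial W_k$. By BK, the probability of reaching a side of $W_{k+1}$ inside $W_{k+1}$ is at most
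$$|W_{k+1}|\,(|W_k|\epsilon_k)^{cL_{k+1}/L_k}\le\epsilon_{k+1}/2.$$

*The top and bottom.* For a level $t$, consider the following event, with $y$ ranging over $[-L_{k+1},L_{k+1}]^d$. For every bad $y$, the edge from $(y,t)$ to $(y,t+1)$ is closed. For every good $y$, the vertex $(y,t)$ is not connected to $(y,t)+\partial W_k$.

By Harris's inequality this event has probability at least $e^{-CL_k^d}$. If $T_k\le t<T_{k+1}$, it blocks every path in $W_{k+1}$ from the origin to the top. These events are independent when $t$ ranges over multiples of $3T_k$. Since $\log T_{k+1}\ge L_k^{2d}$, the top or bottom is reached with probability at most
$$2\exp\Big(-\frac{T_{k+1}}{4T_k}\,e^{-CL_k^d}\Big)\le\epsilon_{k+1}/2.$$
All these estimates hold once $n_0$ is large.

The probability $q_k$ that a site is $k$-bad therefore satisfies $q_{k+1}\le(L_{k+1}^{d+1}q_k)^{8d}$. It follows that the bound $q_k\le L_k^{-8d(d+1)}$ passes from $k$ to $k+1$. For large $K$ it holds at $k=0$, by Markov's inequality. Hence $\mathbb P^\rho_p(0\leftrightarrow\infty)\le q_k+\epsilon_k\to0$. ∎

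### 4.2 An enhancement bound with subexponential loss

The Aizenman–Grimmett method [AG] moves a pivotal edge a distance $R$ at cost $e^{CR}$. For $d=2$ we need the cost to be $e^{o(R)}$.

**Lemma 8.** Fix $\kappa>0$, and let $R$ be large. Partition a $D$-dimensional torus of side at least $10R$ into cubes of side $R$, and choose one *special* edge in each cube. Let $\tilde P$ be percolation with parameter $p_c/2$ on special edges and $p_c$ elsewhere. Then, for all vertices $o,v$,
$$\tilde P(o\leftrightarrow v)\le P_{p_c-\delta}(o\leftrightarrow v),\qquad\delta=e^{-5D\kappa R}.$$

*Proof.* For a finite connected subgraph $Z$, let $\mathsf w(Z)$ be the probability at $p_c$ that $Z$ is exactly an open cluster. If $Z$ is an edge-disjoint union of connected graphs $Z_i$, then $\mathsf w(Z)\ge\prod\mathsf w(Z_i)$.

*Beads.* A *bead of length $\ell$* is a connected subgraph of $[0,\ell]\times[-\ell,\ell]^{D-1}$ that meets the two end faces exactly in $0$ and $\ell e_1$. We claim that for some $\ell$ the beads have total weight at least $e^{-\kappa\ell}$.

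Critical clusters are finite by (B), and $\theta_r(p_c)\ge cr^{1-D}$. So for infinitely many $r$, the cluster of $0$ has sup-diameter exactly $r$ with probability at least $r^{-D-1}$. By symmetry, translation and pigeonholing, there is a family of such clusters of total weight at least $r^{-C}$, all having $e_1$ as a leftmost vertex and a common point $(r+1,u)$ as a rightmost vertex.

Add an edge in the first coordinate direction at each end. Join one such graph to the mirror image of another in the plane $x_1=r+2$. This gives beads of length $2r+4$ and total weight at least $cr^{-2C}$, proving the claim. Fix such an $\ell$.

*Moving a pivotal edge.* Let $P$ be any product measure with parameters in $[p_c/2,p_c]$ on special edges and in $[p_c-\delta,p_c]$ elsewhere. Write $I_e$ for the probability that $e$ is pivotal for $\{o\leftrightarrow v\}$. Suppose that $e$ and $f$ have endpoints on a common coordinate line, at distance at most $R$. We claim that
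$$I_e\le e^{3\kappa R}I_f.\tag{9}$$

Enclose $e$ and $f$ in a box $U$ about this line, with cross-section $[-3\ell,3\ell]^{D-1}$ and length a multiple of $\ell$ that is at most $R+3\ell$. For distinct $a,b\in U$, let $E_{ab}$ be the following event: $o\not\leftrightarrow v$, while $o$ is joined to $a$, and $v$ to $b$, by open paths with no other vertex in $U$. Considering the first and last visits to $U$ of a path through $e$ gives
$$(1-p_c)\,I_e\le\sum_{a,b}P(E_{ab}).\tag{10}$$

Let $\mathcal Z$ be the family of connected subgraphs of $U$ that contain $a$ and $b$ and in which $f$ is a bridge separating them. We superimpose $Z\in\mathcal Z$ on a configuration in $E_{ab}$, as in [DHKS]. Open the edges of $Z$, and close all other edges touching $Z$, except that edges from $a$ or $b$ to $U^c$ are left unchanged.

Now $o\leftrightarrow v$. A self-avoiding open path from $o$ to $v$ must use an edge of $Z$, and it can enter and leave $Z$ only at $a$ and $b$. So $f$ is pivotal.

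Different $Z$ give disjoint events, since $Z$ is the new cluster of $a$ in $U$. The box $U$ contains boundedly many special edges, and $\delta|U|\to0$. So the prescribed edge states have probability at least $c\,\mathsf w(Z)$. Therefore
$$I_f\ge c\,P(E_{ab})\sum_{Z\in\mathcal Z}\mathsf w(Z).\tag{11}$$

To bound the sum, cut $U$ into slabs of length $\ell$, consecutive slabs sharing a face. Keep in full the at most eight slabs that contain $a$, $b$ or an endpoint of $f$. Between these, keep only two straight lanes, displaced by $\pm2\ell$ in a fixed transverse direction. The resulting graph is 2-connected. By Menger's theorem it contains a self-avoiding path from $a$ to $b$ through $f$.

Replace each lane segment of length $\ell$ on this path by an arbitrary bead. The beads meet each other and the rest of the path only at their ends. Different choices therefore give different members of $\mathcal Z$. There are at most $2(R/\ell+3)$ beads and $O(\ell^D)$ other edges, so
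$$\sum_{Z\in\mathcal Z}\mathsf w(Z)\ge c_\ell\,e^{-2\kappa R}.$$
With (10) and (11), this proves (9) for large $R$.

*Interpolation.* Any edge can be moved to the special edge of a cube containing one of its endpoints by $D$ applications of (9). Thus
$$\sum_eI_e\le e^{4D\kappa R}\sum_{f\text{ special}}I_f.$$
Interpolate the parameters linearly from $\tilde P$ to $P_{p_c-\delta}$. By Russo's formula, the derivative of $P(o\leftrightarrow v)$ is at least
$$\big(p_c/2-\delta-\delta e^{4D\kappa R}\big)\sum_{f\text{ special}}I_f\ge0.\qquad∎$$

### 4.3 Conclusion

Fix $\rho<1$, and take $K$ from Lemma 7. Let $R=\lceil C_3\sqrt{\log n}\rceil$. Embed $\Lambda_n$ in a torus of side greater than $4n$, partitioned into cubes of side $R$.

Since $d\ge2$, we can choose $C_3$ so that $(2n+1)^d\rho^{R^d}\le n^{-K-1}$. Outside an event of at most this probability, every cube meeting $\Lambda_n$ contains an edge of a removed column. Take these edges as special, and choose the special edges of the other cubes arbitrarily.

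Inside $\Lambda_n$, the quenched law at $p_c$ is then dominated by $\tilde P$. Lemma 8 and a union bound over $v\in\partial\Lambda_n$ give
$$\mathbb P^\rho_{p_c}(0\leftrightarrow\partial\Lambda_n)\le n^{-K-1}+|\partial\Lambda_n|\;\theta_n\big(p_c-e^{-5D\kappa R}\big).$$
The length $N$ of Theorem 3 is here $\exp(25CD^2\kappa^2R^2)$. For a small enough fixed $\kappa$, it is at most $\sqrt n$. The right-hand side is therefore strictly less than $n^{-K}$ for large $n$.

Fix such an $n\ge n_0$. The probability $\mathbb P^\rho_p(0\leftrightarrow\partial\Lambda_n)$ is a polynomial in $p$, so it remains below $n^{-K}$ for some $p\in(p_c,1/2)$. Lemma 7 gives $p_c(\rho)\ge p>p_c(\mathbb Z^{d+1})$. ∎
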